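\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}

\begin{document}

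\title[Coverings of bounded gonality]{On coverings of bounded gonality\\ and the groups of trigonal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a Fuchsian lattice act on a separated Noetherian scheme. We show that the stabilizers of finite index and bounded gonality lie in finitely many virtually abelian towers of rank at most two. In genus zero, the infinite towers are Euclidean. As a consequence, all representations of a given rank, reducible or not and over all fields, of the groups of all non-isotrivial trigonal curves are governed by finitely many subgroups of the modular group and finitely many Euclidean towers.
\end{abstract}

\maketitle

\section{Introduction}

The fundamental group $\pi_1(\PP^2\smallsetminus D)$ of a plane curve is usually found one curve at a time. One projects $D$ from a singular point, obtains an $n$-gonal curve in a Hirzebruch surface, and computes its braid monodromy. Degtyarev~\cite{D:double} treats in this way five sextics with double singular points, for which $n=4$, and points out how few general statements are available beyond degree six.

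One would like to know which groups can occur when $n$ is fixed and the degree is arbitrary. For $n=3$, Degtyarev answered this question for the dihedral quotients and for the specializations of the Alexander module~\cite{D:dihedral,D:Alexander,D:Alexander2}. The outcome is a finite list together with one infinite series, related to a crystallographic group. We show that the answer has this shape for all linear representations. The reason is a general finiteness theorem for coverings of a curve, in which the monodromy is not assumed linear.

\subsection{Principal results}
Let $\Gamma\subset\PSL(2,\R)$ be a lattice. For a finite index subgroup $H\subset\Gamma$, denote by $X_H$ the smooth compactification of $H\backslash\HH$. The \emph{genus} and the \emph{gonality} $\gon H$ of~$H$ are those of~$X_H$.

A set $\cS$ of subgroups of~$\Gamma$ is a \emph{Noetherian family} if it contains~$\Gamma$, is closed under conjugation and arbitrary intersections, and satisfies the ascending chain condition. A subgroup $K\subset\Gamma$ is \emph{flat} if its normalizer $N(K)$ has finite index in~$\Gamma$ and $N(K)/K$ is virtually $\Z^r$, $0\le r\le2$. The \emph{tower} over a flat subgroup~$K$ is the set of all finite index subgroups~$H$ such that $K\subset H\subset N(K)$. If $r=0$, the tower is a finite set. \emph{Euclidean} towers are defined in \S\ref{s.towers}. Their members are the coverings $X_H\to X_{N(K)}$ of the power, Chebyshev, and Latt\`es types.

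\begin{theorem}\label{th.main}
Let $\cS$ be a Noetherian family of subgroups of~$\Gamma$, and let $\gamma\ge1$. The finite index subgroups $H\in\cS$ with $\gon H\le\gamma$ are contained in finitely many towers. If $\gamma=1$, these towers can be chosen so that each is finite or Euclidean.
\end{theorem}

The stabilizers of any algebraic action belong to a Noetherian family. This gives us an analogue of Jordan's theorem.

\begin{theorem}\label{th.Jordan}
Let $\Gamma$ act on a separated Noetherian scheme~$X$, and let $\gamma\ge1$. There is a constant~$c$ with the following property. Let $x$ be a point of~$X$ with values in any commutative ring. If the orbit $\Gamma x$ is finite and the stabilizer of~$x$ has gonality at most~$\gamma$, then the permutation group induced on $\Gamma x$ has an abelian normal subgroup of index at most~$c$.
\end{theorem}

Now, let $C$ be an $n$-gonal curve in a Hirzebruch surface, and let $\pi_C$ be the fundamental group of the complement of~$C$, the exceptional section, and any finite set of fibers containing the singular ones. Denote by $\Phi$ the group of a generic fiber, which is free of rank~$n$. If $n=3$, the modular group $\PSL(2,\Z)$ acts on the isomorphism classes of representations of~$\Phi$. For a representation $\rho$ of~$\pi_C$, we denote by $H_\rho\subset\PSL(2,\Z)$ the stabilizer of the class of $\rho|_\Phi$. Up to a birational transformation, $C$ is induced from a universal trigonal curve over~$X_{H_\rho}$. If $\rho|_\Phi$ is irreducible, the projectivization of~$\rho$ is induced as well, see \S\ref{s.curves}.

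\begin{theorem}\label{th.trigonal}
For each $m$, there are finitely many towers in $\PSL(2,\Z)$, each finite or Euclidean, whose union contains $H_\rho$ for every non-isotrivial trigonal curve~$C$, every algebraically closed field~$\Bbbk$, and every representation $\rho\colon\pi_C\to\GL(m,\Bbbk)$.
\end{theorem}

There is no restriction on the degree, singularities, or components of~$C$. In particular, the theorem applies to the plane curves of any degree~$d$ with a point of multiplicity $d-3$, provided that the projection from this point is not isotrivial. The Euclidean towers cannot be omitted, see Example~\ref{ex.Burau}.

It follows that sporadic representations exist in finitely many characteristics only.

\begin{corollary}\label{cor.lift}
There is a constant $p_0=p_0(m)$ such that, if $\operatorname{char}\Bbbk>p_0$ in Theorem~\ref{th.trigonal}, then $\rho|_\Phi$ is a specialization of a representation in characteristic zero whose class is fixed by the flat subgroup of a tower containing~$H_\rho$.
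\end{corollary}

\begin{proposition}\label{prop.rank2}
The subgroups $H_\rho$ in Theorem~\ref{th.trigonal} for which $\rho|_\Phi$ is an irreducible representation in $\SL(2,\Bbbk)$ form a finite set.
\end{proposition}

For $n\ge4$, we can treat all curves induced from a given one. Let $C_0$ be an $n$-gonal curve, for example the tetragonal model of a sextic in~\cite{D:double}. Remove from its base at least three points, including all singular fibers, and let $\Gamma$ be the fundamental group of what is left. It is a lattice with an outer action on~$\Phi$, and we define $H_\rho\subset\Gamma$ as above.

\begin{theorem}\label{th.induced}
Given $C_0$, $m$, and~$\gamma$, there are finitely many towers in~$\Gamma$ whose union contains $H_\rho$ whenever $C$ is induced from~$C_0$ by a nonconstant map $B\to\PP^1$, $\gon B\le\gamma$, and $\rho$ is a representation of~$\pi_C$ of rank~$m$ over any algebraically closed field.
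\end{theorem}

Theorem~\ref{th.main} is proved in \S\ref{s.main}. Theorems~\ref{th.Jordan}, \ref{th.trigonal}, \ref{th.induced} and Corollary~\ref{cor.lift} are proved in \S\ref{s.applications}, and Proposition~\ref{prop.rank2} in \S\ref{s.rank2}.

These results fall short of a complete answer in two respects. First, the proof is not effective and does not list the towers. Second, we do not obtain a statement uniform over \emph{all} tetragonal curves. They are curves in a moduli space of dimension two, rather than coverings of a fixed curve, and we do not know whether Theorem~\ref{th.trigonal} has a counterpart for them.

\subsection{Idea of the proof}
A Noetherian family is both compact and countable. Hence, a sequence of its members has a subsequence whose Schreier graphs look, near most vertices, like the Cayley graph of a single group $Q=N(K)/K$. A map of bounded degree to the sphere supplies functions on these graphs that have bounded energy and are large on arbitrarily many vertices. Such functions cannot exist on~$Q$ unless its growth is at most quadratic.

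The ingredients have a history. Local limits of planar graphs were introduced, and shown to be recurrent, by Benjamini and Schramm~\cite{BS}. We use them in the form of invariant random subgroups~\cite{AGV}. Countability and Noetherianity have been applied to invariant random subgroups in~\cite{BLT} and~\cite{GL}, respectively. The test functions are those of Korevaar~\cite{Korevaar}.

\subsection{Contents of the paper}
Section~\ref{S.prelim} fixes the terminology, reviews earlier work, and states the two analytic theorems that we need. Section~\ref{S.families} constructs Noetherian families and describes their limits. The principal results are proved in Section~\ref{S.proofs}.

\subsection{Conventions}
Groups act on $\HH$ and on schemes from the left, and on coset spaces $H\backslash\Gamma$ from the right. Curves and surfaces are complex; positive characteristic occurs only in the coefficients of representations. Products of schemes are taken over~$\Z$.

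\section{Preliminaries}\label{S.prelim}

\subsection{Euclidean towers}\label{s.towers}
Let $K$ be a flat subgroup of infinite index, and let $N:=N(K)$. For each elliptic point or cusp $P\in X_N$, pick a generator $c_P\in N$ of the corresponding stabilizer, and denote by $e_P\le\infty$ its order in $N/K$. The tower over~$K$ is called \emph{Euclidean} if $X_N$ has genus zero and
\begin{equation}\label{eq.Euclid}
\sum_P\Bigl(1-\frac1{e_P}\Bigr)=2.
\end{equation}
In this case, the orders $e_P>1$ form one of the lists
\[
(\infty,\infty),\quad(2,2,\infty),\quad(2,2,2,2),\quad(3,3,3),\quad(2,4,4),\quad(2,3,6).
\]
The orbifold $(X_N;e_P)$ is then the quotient of~$\C$ by a discrete group of motions, and $N/K$ is a quotient of this group. Each curve~$X_H$ in the tower is the compactified quotient of~$\C$ by a finite index subgroup of the same group.

\subsection{Curves and their monodromy}\label{s.curves}
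An \emph{$n$-gonal curve} is a reduced curve~$C$ in a Hirzebruch surface, containing neither the exceptional section~$E$ nor a fiber, whose projection to the base has degree~$n$. We allow $C$ to meet~$E$. In Theorem~\ref{th.induced}, the same terms are used for the pull-backs to~$B$.

Let $B^\circ$ be the base with the chosen fibers removed. Over~$B^\circ$, the complement of $C\cup E$ is a locally trivial fibration, the fiber being an affine line with $n$ punctures. Its monodromy is a homomorphism $\pi_1(B^\circ)\to\Out\Phi$. The monodromy automorphisms are induced by conjugation in~$\pi_C$. Therefore,
\begin{equation}\label{eq.fixed}
\text{the class of $\rho|_\Phi$ is fixed by $\pi_1(B^\circ)$ for each representation $\rho$ of $\pi_C$.}
\end{equation}

Let $n=3$; we refer to~\cite{D:dihedral,D:Alexander2} for details. The orbifold of unordered triples of points in the affine line, up to affine transformations, is $\PSL(2,\Z)\backslash\HH$. Thus, the monodromy takes values in the modular group. The classifying map is the $j$-invariant $j_C\colon\PP^1\to\PP^1$, and $C$ is \emph{isotrivial} if $j_C$ is constant.

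If $C$ is not isotrivial, $j_C$ is a finite covering over a Zariski open set, so that the monodromy group has finite index. By~\eqref{eq.fixed}, this group is contained in~$H_\rho$, and $j_C$ factors through~$X_{H_\rho}$. Hence,
\begin{equation}\label{eq.genus0}
\text{$H_\rho$ is a finite index subgroup of genus zero.}
\end{equation}

\begin{remark}\label{rem.universal}
Normalize $j$ so that its special values are $0$, $1$, $\infty$. A triple with any other value of~$j$ has no affine symmetries, and there is a universal family of such triples. For a subgroup~$H$ of genus zero, the pull-back of this family to $X_H\cong\PP^1$ is a trigonal curve~$C_H$. If $H=H_\rho$, then $C$ is the pull-back of~$C_H$ over a Zariski open subset of the base.

The group $\pi_{C_H}$ is a semidirect product of~$\Phi$ and a free group. Hence, any representation of~$\Phi$ whose class is fixed by~$H$ extends to~$\pi_{C_H}$, so that \eqref{eq.genus0} characterizes the restrictions $\rho|_\Phi$. If $\rho|_\Phi$ is irreducible, its projective extensions are unique by Schur's lemma. The projectivization of~$\rho$ is then pulled back from~$\pi_{C_H}$.
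\end{remark}

\begin{example}[cf.\ {\cite[\S7]{D:Alexander}}]\label{ex.Burau}
Let $p\equiv1\bmod3$ be a prime, and let $t\in\mathbb F_p$ satisfy $t^2+t+1=0$. Send the three geometric generators of~$\Phi$ to affine maps $z\mapsto tz+a_i$ without a common fixed point. The classes of these representations of rank two form a projective line, on which the modular group acts via the Burau representation. The two Artin generators have one fixed point in common. On the remaining affine line, they are rotations of order six with distinct centers. Thus, there is an orbit of length~$p$. Its stabilizer has genus zero and belongs to the tower of type $(2,3,6)$.
\end{example}

\subsection{Known results}
The lists of~\cite{D:dihedral,D:Alexander,D:Alexander2}, see also~\cite{Ucer}, concern metabelian quotients of~$\pi_C$. Unlike ours, they are explicit. The growth of gonality is known for modular curves~\cite{Abramovich} and for wide classes of coverings defined by \emph{linear} actions, see Cadoret--Tamagawa~\cite{CT} and Ellenberg--Hall--Kowalski~\cite{EHK}. The argument of~\cite{EHK} relies on expansion in finite linear groups; no expansion is needed for Theorem~\ref{th.Jordan}. For the torsion of abelian varieties over function fields, bounds uniform over all families were obtained by Looper and Yap~\cite{LY}. Among non-linear actions, the best studied is that on the Markoff surfaces, see~\cite{Chen,Chen2} for the genus of the corresponding curves and~\cite{dCI} for the non-planarity of the graphs.

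We use the following two theorems. An \emph{annulus} in the unit sphere $S^2$ is a set $A=\{r\le\dist(\,\cdot\,,a)<R\}$, where $0\le r<R$. Its \emph{double} is $2A:=\{r/2\le\dist(\,\cdot\,,a)<2R\}$.

\begin{theorem}[Grigor'yan--Netrusov--Yau {\cite[Theorem 1.1]{GNY}}]\label{th.GNY}
There is a constant $c_0>0$ with the following property. For each finite non-atomic Borel measure $\mu\ne0$ on~$S^2$ and each $k\ge1$, there are annuli $A_1,\dots,A_k$ with pairwise disjoint doubles such that $\mu(A_i)\ge c_0\,\mu(S^2)/k$ for all~$i$.
\end{theorem}

\begin{theorem}[Gromov~\cite{Gromov} and Varopoulos, see {\cite[Chapter VI]{VSC}}]\label{th.Sobolev}
Let $Q$ be a group with a finite symmetric generating family~$S$. Unless $Q$ is virtually $\Z^r$, $r\le2$, there is a constant $c_Q$ such that
\[
\Bigl(\sum_{q\in Q}f(q)^6\Bigr)^{1/3}\le c_Q\sum_{q\in Q}\sum_{s\in S}\bigl(f(q)-f(qs)\bigr)^2
\]
for each finitely supported function $f\colon Q\to\R$.
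\end{theorem}

\section{Noetherian families}\label{S.families}

\subsection{Algebraic actions}\label{s.actions}
Let $\Gamma$ act on a separated Noetherian scheme~$X$. The equalizer $\Fix(g)$ of $g\in\Gamma$ and the identity is a closed subscheme. For a closed subscheme $Z\subset X$ and a subgroup $H\subset\Gamma$, put
\[
H_Z:=\{g\in\Gamma\mid Z\subset\Fix(g)\},\qquad \Fix(H):=\bigcap_{g\in H}\Fix(g).
\]

\begin{lemma}\label{lem.action}
The subgroups $H_Z$ form a Noetherian family. It contains the stabilizer of each point of~$X$ with values in a commutative ring.
\end{lemma}

\begin{proof}
The family is invariant under conjugation, and $\Gamma=H_\varnothing$. A subgroup~$H$ belongs to it if and only if $H=H_{\Fix(H)}$. Hence, a strictly ascending chain in the family gives rise to a strictly descending chain of closed subschemes, and such a chain is finite.

If $H=\bigcap_iH_{Z_i}$, then $\Fix(H)\supset Z_i$ for all~$i$, so that $H_{\Fix(H)}\subset H$. The opposite inclusion always holds. Similarly, if $H$ is the stabilizer of a point~$x$, then $x$ factors through $\Fix(H)$, and again $H_{\Fix(H)}\subset H$.
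\end{proof}

\subsection{Classes of representations}\label{s.classes}
The isomorphism classes of representations that are not semisimple do not form a separated scheme. We get around this by stratifying. Let $\Phi$ be a free group of finite rank, and let $X:=\Hom(\Phi,\GL_m)$, an affine scheme of finite type over~$\Z$. It carries commuting actions of $\Aut\Phi$ and~$\GL_m$. The pairs of isomorphic representations form a constructible subset $I\subset X\times X$.

\begin{lemma}\label{lem.strata}
There is a finite partition of~$X$ into locally closed subsets~$X_j$, invariant under $\Aut\Phi$ and $\GL_m$, such that $I\cap(X_j\times X_j)$ is closed in $X_j\times X_j$ for each~$j$.
\end{lemma}

\begin{proof}
Let $Y\subset X$ be a nonempty reduced closed subscheme invariant under both actions, and let $I_Y:=I\cap(Y\times Y)$. By Noetherian induction, it suffices to find an invariant nowhere dense closed subset $Y'\subset Y$ such that $I_Y$ is closed over $(Y\smallsetminus Y')\times(Y\smallsetminus Y')$.

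First, we find a dense open subset $Y_0\subset Y$, not necessarily $\Aut\Phi$-invariant, such that $I_Y$ is closed over $Y_0\times Y_0$. The group $\GL_m$ preserves each irreducible component of~$Y$. After the pairwise intersections of the components are removed, we can treat them one at a time. A component is either a variety over~$\mathbb F_p$ or flat over~$\Z$.

By Rosenlicht's theorem~\cite{Rosenlicht}, a dense open invariant subset of the variety in the former case, or of the fiber over~$\Q$ in the latter, admits a morphism~$q$ to an affine space whose nonempty geometric fibers are the orbits. On this subset, $I_Y$ is the closed set $\{q(x)=q(y)\}$. In the flat case, this equality of constructible sets extends from~$\Q$ to $\Z[1/l]$ for some $l>0$. This gives us~$Y_0$.

Now, let $\partial\subset Y\times Y$ be the closure of $\overline{I_Y}\smallsetminus I_Y$. It is disjoint from $Y_0\times Y_0$. Hence, for each irreducible component of~$\partial$, at least one of its two projections is nowhere dense in~$Y$. Define $Y'$ as the union of the closures of all nowhere dense projections of the components of~$\partial$. The diagonal action of $\Aut\Phi$ permutes these components, and $\GL_m\times\GL_m$ preserves each of them. Thus, $Y'$ is invariant. By construction, $\partial$ is disjoint from $(Y\smallsetminus Y')\times(Y\smallsetminus Y')$.
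\end{proof}

\begin{corollary}\label{cor.classes}
Given $m$ and a homomorphism $\Gamma\to\Out\Phi$, there is a Noetherian family containing the stabilizer of the class of each representation $\Phi\to\GL(m,\Bbbk)$, for all algebraically closed fields~$\Bbbk$.
\end{corollary}

\begin{proof}
Let $X^\sharp$ be the disjoint union of the reduced schemes~$X_j$. For $g\in\Gamma$, choose a representative $\tilde g\in\Aut\Phi$ and redefine
\[
\Fix(g):=\{x\in X^\sharp\mid(x,\tilde gx)\in I\}.
\]
By Lemma~\ref{lem.strata}, this is a closed subset of the Noetherian space~$X^\sharp$. It does not depend on the choice of~$\tilde g$, and one has
\[
\Fix(g)\cap\Fix(h)\subset\Fix(gh^{-1}),\qquad \Fix(hgh^{-1})=\tilde h\Fix(g).
\]
The proof of Lemma~\ref{lem.action} applies, with closed subsets in place of closed subschemes.
\end{proof}

\subsection{The limit subgroup}
Fix a Noetherian family~$\cS$ and endow it with the topology induced from $\{0,1\}^\Gamma$. For a subset $A\subset\Gamma$, let $\cl A$ be the smallest member of~$\cS$ containing~$A$. By the ascending chain condition, $\cl A=\cl F$ for some finite subset $F\subset A$.

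\begin{lemma}\label{lem.compact}
The space $\cS$ is countable and compact. For each $K\in\cS$, the set $\{H\in\cS\mid H\supset K\}$ is open and closed.
\end{lemma}

\begin{proof}
Each $K\in\cS$ is of the form $\cl F$, with $F$ finite, and a member $H\in\cS$ contains $K$ if and only if it contains~$F$. This proves countability and the last assertion.

Let a sequence $H_n\in\cS$ converge to a subset $A\subset\Gamma$. Choose a finite subset $F\subset A$ with $\cl F=\cl A$. For $n\gg0$, we have $F\subset H_n$ and, hence, $\cl A\subset H_n$. In the limit, $\cl A\subset A$, so that $A\in\cS$. Thus, $\cS$ is closed in $\{0,1\}^\Gamma$.
\end{proof}

\begin{proposition}\label{prop.limit}
Let $H_n\in\cS$ be a sequence of finite index subgroups. After passing to a subsequence and replacing each $H_n$ with a conjugate, one can find a subgroup $K\in\cS$ such that
\begin{enumerate}
\item\label{i.between} $N:=N(K)$ has finite index in~$\Gamma$, and $K\subset H_n\subset N$ for all~$n$;
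\item\label{i.free} for each $a\in N\smallsetminus K$, the proportion of the points of $H_n\backslash N$ fixed by~$a$ tends to zero.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\nu_n$ be the distribution of $g^{-1}H_ng$, where the coset $H_ng\in H_n\backslash\Gamma$ is chosen uniformly. It is a probability measure on~$\cS$ invariant under conjugation. By Lemma~\ref{lem.compact}, we can assume that $\nu_n$ converges weakly to an invariant probability measure~$\nu$, and $\nu$ has an atom~$K$. All conjugates of~$K$ have the same mass. Hence, they are finite in number, and $N$ has finite index.

Each neighborhood of~$K$ has positive $\nu_n$-measure for $n\gg0$. Therefore, after conjugation, we can assume that $H_n\to K$. Then $H_n\supset K$ for $n\gg0$, by Lemma~\ref{lem.compact}.

A conjugate $K'=g^{-1}Kg\ne K$ is not contained in~$K$, as otherwise the subgroups $g^{-i}Kg^i$ would be pairwise distinct. Hence, $K'\not\subset H_n$ for $n\gg0$. Thus, for $n\gg0$, the only conjugate of~$K$ contained in~$H_n$ is $K$ itself, and it follows that $H_n\subset N$. This proves~\eqref{i.between}.

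For~\eqref{i.free}, let $\nu_n'$ be the distribution of $g^{-1}H_ng$ for $H_ng\in H_n\backslash N$. Let $\nu'$ be the limit of a subsequence of these measures, and let $L$ be an atom of~$\nu'$. Then $L\supset K$, and $L$ has finitely many $N$-conjugates. By Lemma~\ref{lem.compact}, for all large $n$ in the subsequence, some $N$-conjugate of~$H_n$ contains~$L$. Hence, one of the $N$-conjugates of~$L$ lies in infinitely many subgroups~$H_n$, and so it lies in their limit~$K$. Since $K$ is normal in~$N$, we conclude that $L=K$.

Thus, $\nu_n'$ converges to the unit mass at~$K$. The proportion in~\eqref{i.free} is the $\nu_n'$-measure of the open and closed set $\{H\mid a\in H\}$, which does not contain~$K$.
\end{proof}

\section{The proofs}\label{S.proofs}

\subsection{Bounded gonality}
In this subsection and the next, $H_n$, $K$, and~$N$ are as in Proposition~\ref{prop.limit}. We put $Q:=N/K$ and $d_n:=[N:H_n]$. By Proposition~\ref{prop.limit}\eqref{i.free}, any finite subset of~$Q$ embeds into $H_n\backslash N$ for $n\gg0$. In particular, $d_n\to\infty$ if $Q$ is infinite.

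Fix a finite symmetric generating set~$S$ of~$N$. For a subgroup $H\subset N$, regard $H\backslash N$ as a graph with the edges $(v,vs)$, $s\in S$. The \emph{energy} of a function~$f$ on this graph is
\[
\cE(f):=\sum_v\sum_{s\in S}\bigl(f(v)-f(vs)\bigr)^2.
\]
Choose a hyperbolic disk $\Delta\subset\HH$ whose $N$-translates are pairwise disjoint, and scale the area so that $\Delta$ has area one. A vertex $v=Hg$ determines a disk $\Delta_v\subset H\backslash\HH$, the image of~$g\Delta$. These disks are pairwise disjoint.

\begin{lemma}\label{lem.average}
There is a constant $c_1$ with the following property. Let $H\subset N$ be a finite index subgroup, $\varphi$ a Lipschitz function on~$X_H$, and $f(v)$ the mean value of~$\varphi$ on~$\Delta_v$. Then
\[
\cE(f)+\sum_v\int_{\Delta_v}\bigl(\varphi-f(v)\bigr)^2\le c_1\int_{X_H}|\nabla\varphi|^2,
\]
where the integral on the right is the conformally invariant Dirichlet integral.
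\end{lemma}

\begin{proof}
Let $\Delta'\subset\HH$ be a disk containing $\Delta$ and all $s\Delta$, $s\in S$, and lift $\varphi$ to~$\HH$. By the Poincar\'e inequality in~$g\Delta'$, the contribution of the vertex $v=Hg$ to the left hand side is at most a constant times $\int_{g\Delta'}|\nabla\varphi|^2$. Each point of~$\HH$ lies in a bounded number of $N$-translates of~$\Delta'$. It remains to sum over the cosets~$Hg$.
\end{proof}

\begin{proposition}\label{prop.flat}
If $\gon H_n\le\gamma$ for all~$n$, then $K$ is flat.
\end{proposition}

\begin{proof}
Assume the contrary. Then $Q$ is infinite and satisfies the inequality of Theorem~\ref{th.Sobolev} with respect to the image of~$S$. Fix an integer $\ell\ge1$. We will bound $\ell$ in terms of $c_0$, $c_1$, $c_Q$, and~$\gamma$, which is absurd.

Call a vertex $v\in H_n\backslash N$ \emph{good} if the map $Q\to H_n\backslash N$, $q\mapsto vq$, is injective on the ball of radius $4\ell$ about the identity. By Proposition~\ref{prop.limit}\eqref{i.free}, the proportion of good vertices tends to one. Fix $n$ so large that the set~$V$ of good vertices satisfies $|V|\ge d_n/2$ and $|V|\ge\ell$. Let $k:=\lfloor|V|/\ell\rfloor$, so that $k\ge d_n/(4\ell)$.

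\emph{Test functions on the curve.}
Let $\psi\colon X_{H_n}\to S^2$ be a nonconstant holomorphic map of degree at most~$\gamma$, and let $\mu$ be the push-forward of the area measure on $\bigcup_{v\in V}\Delta_v$. This measure is non-atomic and has mass~$|V|$. Theorem~\ref{th.GNY} gives us annuli $A_1,\dots,A_k$ with disjoint doubles and $\mu(A_i)\ge c_0\ell$.

Let $\chi_i$ be the function equal to~$1$ on~$A_i$, equal to~$0$ outside~$2A_i$, and linear in the distance to the center on the collars in between. A spherical disk of radius~$t$ has area at most $\pi t^2$. Hence, each of the collars contributes at most $4\pi$ to the Dirichlet integral of~$\chi_i$. The functions $\varphi_i:=\chi_i\circ\psi$ are nonnegative and satisfy
\[
\sum_i\varphi_i\le1,\qquad\int|\nabla\varphi_i|^2\le8\pi\gamma.
\]

\emph{Test functions on the graph.}
Let $f_i$ be obtained from~$\varphi_i$ as in Lemma~\ref{lem.average}, and put $c_2:=8\pi\gamma c_1$. Since $\sum_if_i\le1$, the sets $\{f_i>1/2\}$ are pairwise disjoint. One of them has at most $d_n/k\le4\ell$ elements. Fix the corresponding index~$i$, and let
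\[
h:=\max(f_i-\tfrac12,0),\qquad W:=\{v\in V\mid f_i(v)\ge\tfrac34\}.
\]
Then $h$ is supported on at most $4\ell$ vertices, $\cE(h)\le\cE(f_i)\le c_2$, and $h\ge\frac14$ on~$W$.

For $v\in V\smallsetminus W$, the part of~$\Delta_v$ where $\varphi_i=1$ has area at most $16\int_{\Delta_v}(\varphi_i-f_i(v))^2$. Therefore, by Lemma~\ref{lem.average},
\begin{equation}\label{eq.lower}
c_0\ell\le\mu(A_i)\le|W|+16c_2.
\end{equation}

\emph{Test functions on the group.}
Let $\Omega$ be a connected component of the support of~$h$ that meets~$W$, and let $h_\Omega$ be the restriction of~$h$ to~$\Omega$, extended by zero. The set~$\Omega$ and all its neighbors lie within distance $4\ell$ of a good vertex. Hence, $h_\Omega$ lifts to a finitely supported function on~$Q$ with the same values and the same energy. By Theorem~\ref{th.Sobolev},
\[
|W\cap\Omega|^{1/3}\le16\,c_Q\,\cE(h_\Omega).
\]
Distinct components are not adjacent, so that $\sum_\Omega\cE(h_\Omega)\le\cE(h)$. Since the cube root is subadditive, we obtain
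\[
|W|^{1/3}\le16\,c_Qc_2.
\]
Together with~\eqref{eq.lower}, this is the desired bound on~$\ell$.
\end{proof}

\subsection{Genus zero}

\begin{proposition}\label{prop.Euclid}
If all $H_n$ have genus zero and $Q$ is infinite, the tower over~$K$ is Euclidean.
\end{proposition}

\begin{proof}
The subgroup $K$ is flat by Proposition~\ref{prop.flat}, and $X_N$ is rational, being dominated by~$X_{H_n}$. In the notation of \S\ref{s.towers}, the points of~$X_{H_n}$ over $P\in X_N$ correspond to the orbits of~$c_P$ on $H_n\backslash N$. Let $o_n(P)$ be the number of these orbits.

If $e_P<\infty$, the length of each orbit divides~$e_P$, as $K$ acts trivially. By Proposition~\ref{prop.limit}\eqref{i.free}, the orbits of any given length less than~$e_P$ contain $o(d_n)$ points altogether. Hence, $o_n(P)/d_n\to1/e_P$, whether $e_P$ is finite or not. The Riemann--Hurwitz formula reads
\[
2=2d_n-\sum_P\bigl(d_n-o_n(P)\bigr).
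\]
Dividing by $d_n\to\infty$, we arrive at~\eqref{eq.Euclid}.
\end{proof}

\subsection{Proof of Theorem~\ref{th.main}}\label{s.main}
Call a subgroup $K\in\cS$ \emph{admissible} if it is flat and, in the case $\gamma=1$, its tower is finite or Euclidean. The admissible subgroups form at most countably many conjugacy classes, and each class is finite. Enumerate these classes.

If the theorem fails, then for each~$n$ there is a finite index subgroup $H_n\in\cS$, $\gon H_n\le\gamma$, that belongs to no tower over a subgroup from the first $n$ classes. This property is preserved by conjugation. Apply Proposition~\ref{prop.limit}. The resulting subgroup~$K$ is admissible by Propositions~\ref{prop.flat} and~\ref{prop.Euclid}, and its tower contains conjugates of infinitely many~$H_n$. This is a contradiction.\qed

\subsection{Proofs of the applications}\label{s.applications}

\begin{proof}[Proof of Theorem~\ref{th.Jordan}]
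By Lemma~\ref{lem.action} and Theorem~\ref{th.main}, the stabilizer of~$x$ contains one of finitely many flat subgroups~$K$. For each of them, choose a finite index normal subgroup $\Gamma_K\subset\Gamma$ that is contained in $N(K)$ and has abelian image in $N(K)/K$. The commutator subgroup of~$\Gamma_K$ is normal in~$\Gamma$ and lies in~$K$. Hence, it acts trivially on~$\Gamma x$. We can take for~$c$ the largest of the indices $[\Gamma:\Gamma_K]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.trigonal}]
All subgroups~$H_\rho$ belong to the family given by Corollary~\ref{cor.classes} for $\Gamma=\PSL(2,\Z)$. In view of~\eqref{eq.genus0}, Theorem~\ref{th.main} applies with $\gamma=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.lift}]
Let $K$ run over the flat subgroups of the towers in Theorem~\ref{th.trigonal}. The closed sets $\Fix(K)\subset X^\sharp$, see \S\ref{s.classes}, have finitely many irreducible components. Those that do not dominate $\operatorname{Spec}\Z$ lie over finitely many primes; let $p_0$ be an upper bound for these primes. If $H_\rho\supset K$ and $\operatorname{char}\Bbbk>p_0$, the point defined by $\rho|_\Phi$ lies in a dominant component of $\Fix(K)$. The generic point of this component is the required representation.
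\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.induced}]
Shrink $B^\circ$ so that it maps to the punctured base of~$C_0$. The image of $\pi_1(B^\circ)$ in~$\Gamma$ has finite index, and it is contained in~$H_\rho$ by~\eqref{eq.fixed}. Hence, $B$ dominates~$X_{H_\rho}$, and $\gon H_\rho\le\gon B\le\gamma$, see~\cite[Proposition A.1]{Poonen}. The statement follows from Corollary~\ref{cor.classes} and Theorem~\ref{th.main}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop.rank2}}\label{s.rank2}
We use the Fricke coordinates, see, e.g.,~\cite{CL}. Let $\alpha_1,\alpha_2,\alpha_3$ be a geometric basis of~$\Phi$. An irreducible representation $\Phi\to\SL(2,\Bbbk)$ is determined up to isomorphism by seven traces. Four of them, the \emph{boundary traces}, are those of $\alpha_1$, $\alpha_2$, $\alpha_3$, and $\alpha_1\alpha_2\alpha_3$. The other three, denoted by $x,y,z$, are those of the products $\alpha_i\alpha_j$, $i<j$. They satisfy
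\begin{equation}\label{eq.Fricke}
x^2+y^2+z^2+xyz=a_1x+a_2y+a_3z+a_0,
\end{equation}
where the $a_i$ are integral polynomials in the boundary traces.

The free product $G:=\langle s_x\rangle*\langle s_y\rangle*\langle s_z\rangle$ of three groups of order two acts on the surface~\eqref{eq.Fricke}. The involution $s_x$ replaces $x$ with $a_1-x-yz$, and $s_y$, $s_z$ are defined similarly. The principal congruence subgroup of level two in $\PSL(2,\Z)$ preserves the boundary traces and is identified with the group of even words in~$G$. All these formulas hold over~$\Z$.

Over~$\C$, the following lemma is a consequence of the absence of invariant curves~\cite{CL}. We need it in all characteristics.

\begin{lemma}\label{lem.Fricke}
Let $L\subset G$ be a nontrivial subgroup whose normalizer has finite index. Then $L$ has finitely many fixed points on each surface~\eqref{eq.Fricke} over an algebraically closed field.
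\end{lemma}

\begin{proof}
Otherwise, $L$ fixes the generic point $(x,y,z)$ of a curve. Choose a place of this curve at which one of the coordinates has a pole, and denote by $\deg$ the order of the pole. At least two coordinates have poles, since otherwise the square of the only one would be the unique leading term in~\eqref{eq.Fricke}. Assume that they are $y$ and~$z$. Then either $x$ or $a_1-x-yz$ has degree at least $\deg y+\deg z$.

Call a point \emph{$x$-dominant} if all three degrees are positive and $\deg x$ is strictly the largest, and similarly for $y$ and~$z$. Applying $s_x$ and conjugating~$L$ if necessary, we can assume that our point is $x$-dominant.

The involution $s_y$ takes an $x$-dominant point to a $y$-dominant one and increases the largest degree to $\deg x+\deg z$. The same holds for any pair of distinct coordinates. By induction, our point is not fixed by any nonempty reduced word whose rightmost letter differs from~$s_x$.

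Hence, each nontrivial element $w\in L$ ends with~$s_x$. Since the same is true for~$w^{-1}$, it also starts with~$s_x$. On the other hand, a power $u=(s_ys_z)^i$, $i>0$, normalizes~$L$. The word $uwu^{-1}\in L$ is reduced and ends with~$s_y$, which is a contradiction.
\end{proof}

Let $K$ be the flat subgroup of one of the towers given by Theorem~\ref{th.trigonal} for $m=2$. Let $L$ and $N'$ be the intersections of $K$ and $N(K)$, respectively, with the principal congruence subgroup of level two. The modular group is not virtually abelian; hence, $L\ne1$.

By Lemma~\ref{lem.Fricke}, the scheme of $L$-fixed solutions of~\eqref{eq.Fricke} is quasi-finite over the affine space $\mathbb A^4_\Z$ of the boundary traces. Since this morphism is of finite type, the number of points in its geometric fibers is bounded. The group $N'$ acts on each fiber.

Consequently, the classes of irreducible representations $\Phi\to\SL(2,\Bbbk)$ fixed by~$K$ have $N'$-orbits of bounded length, independently of~$\Bbbk$. The subgroups $H_\rho$ in question have, therefore, bounded index in $\PSL(2,\Z)$, and there are finitely many such subgroups.\qed

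\end{document}
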